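\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathrm{P}}
\newcommand{\q}{\mathrm{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BV}{\mathcal{B}_V}
\newcommand{\MV}{\mathcal{M}_V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widehat h}

\begin{document}
\allowdisplaybreaks

\title{\bf Tail $\sigma$-field and Poisson boundary of supercritical superprocesses}
\author{Claude}
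\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The law of large numbers for a supercritical superprocess produces one random variable, the limit $W$ of the principal martingale. We determine all the randomness that survives in the limit. The spatial motion is a Hunt process that need not be symmetric, and the mean semigroup has growth rate $\lambda>0$ and satisfies a Lyapunov condition. The branching mechanism is spatially dependent, satisfies Grey's condition and has index $\gamma\in(1,2]$ at zero. We prove that the tail $\sigma$-field is generated by the martingale limits attached to the finitely many eigenvalues with real part strictly larger than $\lambda/\gamma$. On survival, the joint law of these limits is equivalent to Lebesgue measure on a half-space. This half-space, with one extra point for extinction, is therefore the space-time Poisson boundary. Every almost sure limit of statistics of the population, linear or not, is a function of these limits. The single variable $W$ suffices if and only if the spectral gap is at least $\lambda(1-1/\gamma)$.
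\end{abstract}

\section{Introduction}

Laws of large numbers for a supercritical superprocess $X$ state that $e^{-\lambda t}X_t$ converges to $W\hh$, where $\hh$ is an eigenmeasure of the mean semigroup and $W$ is a martingale limit. See \cite{EW,EKW} for superdiffusions and \cite{CRW} for symmetric Hunt motions. Chen, Ren and Yang \cite{CRY} used a skeleton decomposition to obtain such laws under a spectral gap and an $L\log L$ type condition. Later work includes \cite{PY} for non-local branching and \cite{AD,BBC} for particle systems. The study of the next order goes back to Kesten and Stigum \cite{KS}. With finite variance, eigenvalues above $\lambda/2$ give further convergent martingales, while the others give Gaussian fluctuations \cite{RSZ1}. For the super Ornstein--Uhlenbeck process with $\gamma$-stable branching the dividing line is $\lambda/\gamma$ \cite{RSSZ}. Occupation times are treated in \cite{Y}.

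These theorems concern linear functionals $\la f,X_t\ra$. They leave open whether the limits found so far are the only ones. A measure $X_t$ carries infinitely many other statistics, and any of them might remember the early history of the population. To settle this one has to identify the tail $\sigma$-field
$$\T:=\bigcap_{t\ge0}\sigma(X_s:s\ge t),$$
or equivalently the bounded space-time harmonic functions of $X$.

For the one-type Galton--Watson process this problem was studied by Lootgieter \cite{L}, and Overbeck \cite{O} computed Martin boundaries of some branching processes. Dynkin \cite{D} developed a general theory of harmonic functions and exit boundaries for superdiffusions. The closest result with several types that we know is due to Mossel and Peres \cite{MP}. For a finite Markov chain indexed by a regular tree, they show that the census of a remote generation retains information on the root above the Kesten--Stigum threshold and loses it below. Absolute continuity of the one-dimensional limit of a superprocess is studied in \cite{RSZ2}. We know of no identification of $\T$ for a supercritical superprocess with nontrivial motion, even on two sites.

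Here we identify $\T$ for a broad class of superprocesses. It is generated by the limit $M_\infty$ of a single finite-dimensional martingale, built from the eigenvalues with real part larger than $\lambda/\gamma$ (Theorem \ref{main}). No coordinate of $M_\infty$ is redundant, since on survival its law is equivalent to Lebesgue measure on a half-space (Theorem \ref{boundary}). Complex eigenvalues, Jordan blocks and eigenvalues on the line $\mathrm{Re}\,z=\lambda/\gamma$ are all allowed. As consequences we obtain all bounded harmonic functions, a sharp Liouville theorem, and the limit of the total variation distance between the laws of $X_t$ from two initial states.

The proof compares two copies of $X$ that are conditionally independent given $M_\infty$. At a late time, when their mass is of order $N$, they may be mutually singular, but they differ by only $O(N^{1/\gamma})$ on the eigenfunctions in question. We show that two such populations can be made to coincide exactly, at a bounded entropy cost, by adding clusters to each. For $\gamma<2$ the added clusters must be large, and their size is adapted to the current discrepancy. Three known ideas enter: Nummelin's splitting \cite{N}, couplings whose marginals are only absolutely continuous with respect to the given laws \cite{HMS}, and null controllability with vanishing energy \cite{PZ}.

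Our hypotheses are not comparable with those of \cite{CRY}. We need neither symmetry nor a hypothesis on the skeleton. On the other hand, we do not treat mechanisms with only an $L\log L$ moment, and we exclude populations that can survive outside every compact set. Example \ref{outward} shows that some restriction of the last kind is needed. The case of super-Brownian motion on $\R^d$ with constant coefficients is not settled here.

Section \ref{sec2} contains the setting and the main results. Section \ref{sec3} splits the cluster measure and derives the law of large numbers in the form we need. Section \ref{sec4} gives two control lemmas, and Section \ref{sec5} constructs the coupling. The main results are proved in Section \ref{sec6}. Examples appear in Section \ref{sec7} and are verified in the Appendix.

We write $\la f,\mu\ra:=\int f\,d\mu$, and $\mu K:=\int\mu(dx)K(x,\cdot)$ for a kernel $K$. A probability and its expectation share one symbol. Constants $C$ may change from line to line.

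\section{Preliminary}\label{sec2}

\subsection{Spatial process}

Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. Let $(\xi,\Pi_x)$ be a Hunt process on $E$, possibly killed, with semigroup $P_t$. We assume that for each $t>0$ it has a density $p(t,x,y)$ with respect to $m$ that is positive and continuous in $(x,y)$. Symmetry is not assumed.

\subsection{Superprocesses}

The branching mechanism is $\psi_\beta(x,z)=-\beta(x)z+\psi_0(x,z)$, where
$$\psi_0(x,z)=\alpha(x)z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\pi(x,dy).$$
The Borel functions $\beta$, $\alpha\ge0$ and $\int(y\wedge y^2)\pi(\cdot,dy)$ are bounded. In the variable $z>0$, the function $\psi_0$ is nondecreasing, while $\psi_0/z^2$ and $\psi_0''$ are nonincreasing. The mean semigroup is
$P^\beta_tf(x):=\Pi_x[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t)]$. For $t>0$ each measure $P^\beta_t(x,\cdot)$ is equivalent to $m$.

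The $(\xi,\psi_\beta)$-superprocess $(X,\p_\mu)$ takes values in the finite measures on $E$ and satisfies $\p_\mu e^{-\la f,X_t\ra}=e^{-\la u_f(t,\cdot),\mu\ra}$, where
\begin{equation}\label{loglap}
u_f(t,\cdot)+\int_0^tP_s^\beta\big[\psi_0(\cdot,u_f(t-s,\cdot))\big]ds=P^\beta_tf;
\end{equation}
see \cite{Li}. By monotone convergence this holds for all Borel $f\ge0$.

We realize $X$ on the space of all right continuous paths, with natural filtration $(\F_t)$ and shifts $\theta_t$. The shifts are onto. Hence for $A\in\T$ and $t\ge0$ there is a unique event $A_t$ with $A=\theta_t^{-1}A_t$, and $A_t=\theta_s^{-1}A_{t+s}\in\T$. By the Markov property and L\'evy's zero-one law, for every $\mu$,
\begin{equation}\label{levy}
\p_{X_n}(A_n)\to1_A\qquad\p_\mu\text{-a.s.}
\end{equation}
Thus $A$ agrees, under every $\p_\mu$, with the tail event $\widetilde A:=\{\p_{X_n}(A_n)\to1\}$ of the chain $(X_n)_{n\in\mathbb N}$.

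\subsection{Assumptions and main results}

\noindent\textbf{Assumption 1.}
\begin{description}
\item[\rm(i)] There is a spatially independent branching mechanism $\psi$ with $\psi(\infty)=\infty$ and $\int^\infty dz/\psi(z)<\infty$ such that $\psi_\beta(x,\cdot)\ge\psi$ for all $x$.
\item[\rm(ii)] There are $\gamma\in(1,2]$, $C<\infty$ and numbers $c(x)>0$ such that
$c(x)z^\gamma\le\psi_0(x,z)\le Cz^\gamma$ for $x\in E$ and $z\in[0,1]$.
\end{description}
Part (i) is the uniform Grey condition of \cite[Section 2.3]{CRY}. Given (i), part (ii) with $\gamma=2$ just says that $\int y^2\pi(\cdot,dy)$ is bounded. Both parts hold for $\psi_0(x,z)=a(x)z^\gamma$ if $a$ is bounded away from $0$ and $\infty$.

\medskip
\noindent\textbf{Assumption 2.} There are a Borel function $V:E\to[1,\infty)$, a nonempty compact set $K$ and $C<\infty$ such that
\begin{description}
\item[\rm(i)] for $0<t\le1$, the function $P_t(V^2)$ is continuous and at most $CV^2$;
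\item[\rm(ii)] $P^\beta_1V\le V$ and $P_1^\beta(V^2)\le V^2$ on $E\setminus K$.
\end{description}
Let $\BV$ be the space of Borel functions with $\|f\|_V:=\sup|f|/V<\infty$, complexified when we speak of spectra. Let $\MV$ be the set of measures with $\la V^2,\mu\ra<\infty$. By (i) and Jensen's inequality, the operators $P^\beta_t$, $t\le1$, are uniformly bounded on $\BV$. Put $T:=P_1^\beta$ and denote its spectral radius on $\BV$ by $\rho=e^\lambda$.

\medskip
\noindent\textbf{Assumption 3.} $\lambda>0$.
\medskip

Assumptions 1--3 are in force until the end of Section \ref{sec6}.

\begin{proposition}\label{spectral}
The spectrum of $T$ in $\{|z|>1\}$ consists of isolated eigenvalues of finite algebraic multiplicity. There are a positive $h\in\BV$ and a measure $\hh\in\MV$ equivalent to $m$ such that $Th=\rho h$, $\hh T=\rho\hh$, $\la h,\hh\ra=1$, and for $f\in\BV$,
\begin{equation}\label{gap}
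\rho^{-n}T^nf=\la f,\hh\ra h+f_n\qquad\text{with}\qquad\sum_{n\ge0}\|f_n\|_V\le C\|f\|_V .
\end{equation}
\end{proposition}

Set
$$\vartheta:=\rho^{1/\gamma}=e^{\lambda/\gamma}.$$
Let $\V$ be the space of real functions in the sum of the generalized eigenspaces of $T$ for the eigenvalues of modulus \emph{strictly} larger than $\vartheta$. It contains $h$ and has finite dimension $k\ge1$. For a signed measure $\mu$, let $[\mu]\in\V^*$ be the functional $f\mapsto\la f,\mu\ra$.

The operators $P^\beta_t$ commute with $T$, so they act on $\V$ as a measurable semigroup of invertible matrices. Their adjoints therefore extend to a one-parameter matrix group $(S_t)_{t\in\R}$ on $\V^*$, whose generator has all its eigenvalues in $\{\mathrm{Re}\,z>\lambda/\gamma\}$. Also $P_t^\beta h=e^{\lambda t}h$. For $\mu\in\MV$ the process
$$M_t:=S_{-t}[X_t]$$
is a $\V^*$-valued $\p_\mu$-martingale. If $\V$ has a basis of eigenfunctions $\phi_j$ with eigenvalues $e^{\lambda_jt}$, the coordinates of $M_t$ are $e^{-\lambda_jt}\la\phi_j,X_t\ra$. Let $M_\infty:=\lim_nM_n$, taken to be $0$ if there is no limit, and let $W:=M_\infty(h)$. Lemma \ref{lln} shows that the limit exists almost surely and in $L^1$.

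\begin{theorem}[Tail $\sigma$-field]\label{main}
For every $\mu\in\MV$ we have $\T=\sigma(M_\infty)$ up to $\p_\mu$-null sets.
\end{theorem}

A bounded function $H$ on $[0,\infty)\times\MV$, Borel in its second variable, is \emph{space-time harmonic} if $H(t,\mu)=\p_\mu H(t+s,X_s)$ for all $s,t\ge0$. It is \emph{harmonic} if moreover it does not depend on $t$. Put
$$\HH:=\{z\in\V^*:z(h)>0\},\qquad\omega:=\delta_0+\mathrm{Leb}|_\HH .$$

\begin{theorem}[Poisson boundary]\label{boundary}\leavevmode
\begin{description}
\item[\rm(i)] For every nonzero $\mu\in\MV$, the law of $M_\infty$ under $\p_\mu$ is equivalent to $\omega$. The event $\{M_\infty=0\}$ is almost surely the event of extinction in finite time.
\item[\rm(ii)] The formula $H_\Phi(t,\mu):=\p_\mu\Phi(S_{-t}M_\infty)$ defines an isometric bijection from $L^\infty(\omega)$ onto the bounded space-time harmonic functions.
\end{description}
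\end{theorem}

Let $w(x):=-\log\p_{\delta_x}(X_t=0\text{ for some }t)$.

\begin{corollary}\label{cor}
Let $\mu,\nu\in\MV$.
\begin{description}
\item[\rm(i)] If $t_n\to\infty$ and $G_n$ are real Borel functions such that $G_n(X_{t_n})$ converges in $\p_\mu$-probability, then the limit is a function of $M_\infty$.
\item[\rm(ii)] $\displaystyle\lim_{t\to\infty}\|\p_\mu(X_t\in\cdot)-\p_\nu(X_t\in\cdot)\|_{TV}=\|\p_\mu(M_\infty\in\cdot)-\p_\nu(M_\infty\in\cdot)\|_{TV}$.
\item[\rm(iii)] The bounded harmonic functions form a space isomorphic to $\R\oplus L^\infty(\R^{k-1})$. For $\mu\ne0$ the following are equivalent:
\begin{itemize}
\item $\T=\sigma(W)$ up to $\p_\mu$-null sets;
\item every bounded harmonic function has the form $a+be^{-\la w,\cdot\ra}$;
\item $T$ has no eigenvalue other than $e^\lambda$ of modulus larger than $e^{\lambda/\gamma}$.
\end{itemize}
\end{description}
\end{corollary}

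The result passes to the particle systems obtained from $X$ by Poisson sampling.

\begin{corollary}\label{particles}
Let $Z$ be a branching Markov process with motion $\xi$, bounded branching rate $a(x)$ and offspring generating function $G(x,\cdot)$. Suppose that
$$a(x)\big(G(x,1-z)-1+z\big)=\psi_\beta(x,z),\qquad 0\le z\le1 .$$
Then, from every finite initial configuration, $S_{-n}[Z_n]$ converges almost surely, and its limit generates the tail $\sigma$-field of $Z$ up to null sets.
\end{corollary}

Binary branching corresponds to $\psi_\beta(x,z)=a(x)(z^2-z)$.

\section{Cluster decomposition and law of large numbers}\label{sec3}

Let $v_t(x):=-\log\p_{\delta_x}(X_t=0)$, which is nonincreasing in $t$. Under Assumption 1(i), $v_t$ is bounded for each $t>0$. Moreover there is a kernel $L_t$ from $E$ to the nonzero finite measures, with total mass $v_t(x)$, such that
$$u_f(t,x)=\int(1-e^{-\la f,Y\ra})L_t(x,dY),\qquad L_{t+s}(x,B)=\int L_t(x,dY)\,\p_Y(X_s\in B)$$
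for Borel sets $B\not\ni0$. See \cite[Proposition 2.8, Corollary 5.18]{Li} and \cite[Section 2.3]{CRY}; symmetry plays no role in these facts. Thus, given $X_s$, the measure $X_{s+t}$ is distributed as the sum of the atoms, called \emph{clusters}, of a Poisson process with finite intensity $X_sL_t$. Also $\int\la f,Y\ra L_t(x,dY)=P_t^\beta f(x)$. We write $L:=L_1$.

\subsection{Splitting the cluster measure}

\begin{lemma}\label{minor}
There is $\kappa\ge0$ such that for $t>0$, $s\ge1/2$ and $x\in E$,
$$L_{t+s}(x,\cdot)\ge e^{-\kappa t}\int p(t,x,y)L_s(y,\cdot)\,m(dy).$$
\end{lemma}

\begin{proof}
Let $g:=L_s(\cdot,B)$. Keeping only the event of exactly one cluster gives $\p_Y(X_s\in B)\ge\la g,Y\ra e^{-\la v_s,Y\ra}$. Hence
$$L_{t+s}(x,B)\ge\frac{d}{da}u_{v_s+ag}(t,x)\Big|_{a=0+}
=\Pi_x\Big[g(\xi_t)\exp\Big(-\int_0^t\psi_\beta'(\xi_r,v_{s+t-r}(\xi_r))\,dr\Big)\Big].$$
The equality is the Feynman--Kac formula for the linearization of \eqref{loglap} at $u_{v_s}(r,\cdot)=v_{s+r}$. Take for $\kappa$ a bound for $|\psi_\beta'|$ on $E\times[0,\|v_{1/2}\|_\infty]$.
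\end{proof}

\begin{lemma}\label{split}
There are $\tau\in[1/2,1)$, nonzero measures $\sigma_1,\dots,\sigma_l\in\MV$, Borel functions $s_i:E\to[0,1]$ with $m(s_i>0)>0$, and a nonnegative kernel $L^\circ$ such that
\begin{equation}\label{splitting}
L(x,\cdot)=L^\circ(x,\cdot)+\sum_{i=1}^ls_i(x)\Lambda_i,\qquad\Lambda_i:=\sigma_iL_\tau,
\end{equation}
and such that $Rf(x):=\int\la f,Y\ra L^\circ(x,dY)$ satisfies $RV\le V$ and $R(V^2)\le V^2$ on $E$.
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1/2]$ with $(1-e^{-(\kappa+\|\beta\|_\infty)\eps})T(V^2)\le1/2$ on $K$. Let $\tau:=1-\eps$ and $U:=P^\beta_\tau(V^2)$, so that $U\le C_0V^2$ for some $C_0$.

For a relatively compact open ball $B$ centered at $x_0\in K$, put $\varphi_B:=\inf_{x\in B}p(\eps,x,\cdot)>0$. As $B$ shrinks, $\varphi_B$ increases to $p(\eps,x_0,\cdot)$. Since $P_\eps(V^2)$ is continuous, every small enough $B$ satisfies
$$\int\big(p(\eps,x,y)-\varphi_B(y)\big)V(y)^2m(dy)\le\frac1{2C_0},\qquad x\in B.$$
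Cover $K$ by such balls $B_1,\dots,B_l$. Set $\sigma_i:=\varphi_{B_i}m$ and $s_i:=e^{-\kappa\eps}1_{B_i}/\sum_j1_{B_j}$, with $0/0:=0$. Lemma \ref{minor} gives $L^\circ\ge0$.

For $x\in B_i$ we have $\la U,\sigma_i\ra\ge P_\eps U(x)-\frac12\ge e^{-\|\beta\|_\infty\eps}T(V^2)(x)-\frac12$. Hence on $K$,
$$RV\le R(V^2)=T(V^2)-\sum_is_i\la U,\sigma_i\ra\le1 .$$
Off $K$, use $R\le T$ and Assumption 2(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{spectral}]
We have $T=R+F$, where $R$ is a contraction of $\BV$ and $Ff:=\sum_is_i\la f,\sigma_iP^\beta_\tau\ra$ has finite rank. The first assertion follows from the analytic Fredholm theorem.

Since $T$ is positive, $\rho$ belongs to its spectrum. It is thus a pole of the resolvent, and the leading Laurent coefficient is a nonzero positive operator. This gives a nonzero eigenfunction $h\ge0$ and a nonzero positive eigenfunctional $\hh$. The identity $\hh=\hh F(\rho-R)^{-1}$ shows that $\hh$ is a measure in $\MV$. As every $T(x,\cdot)$ is equivalent to $m$, we get $h>0$ and $\hh\sim m$. Normalize so that $\la h,\hh\ra=1$.

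Suppose $Tf=zf$ with $|z|=\rho$ and $\la f,\hh\ra=0$. Then $T|f|\ge\rho|f|$, and integrating against $\hh$ gives equality almost everywhere. So $f$ has constant argument $m$-a.e. It therefore vanishes $m$-a.e., and $f=z^{-1}Tf=0$. Hence $T$ has spectral radius less than $\rho$ on $\{f:\la f,\hh\ra=0\}$, which proves \eqref{gap}.
\end{proof}

Since $T^n=R^n+\sum_{j<n}T^{n-1-j}FR^j$ and $FR^j(V^2)\le C$, we also have
\begin{equation}\label{V2}
T^n(V^2)\le C\rho^nV^2 .
\end{equation}

\subsection{Fluctuations and martingale convergence}

Let $\phi(r):=e^{-r}-1+r$, which is comparable to $r\wedge r^2$ on $[0,\infty)$. For $0<t\le1$, $y\ge1$ and $0\le f\le2V$, equation \eqref{loglap} gives
\begin{equation}\label{tail}
\begin{aligned}
\int\phi\Big(\frac{\la f,Y\ra}y\Big)L_t(x,dY)&=\frac{P^\beta_tf(x)}y-u_{f/y}(t,x)\\
&=\int_0^tP^\beta_s\big[\psi_0(\cdot,u_{f/y}(t-s,\cdot))\big](x)\,ds\le Cy^{-\gamma}V(x)^2 .
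\end{aligned}
\end{equation}
Here we used $u_{f/y}\le CV/y$ and $\psi_0(x,a/y)\le a^2\psi_0(x,1/y)$ for $a\ge1$.

\begin{lemma}\label{noise}
Let $\mathcal N$ be a Poisson process with intensity $\Theta\le\sigma L$, where $\sigma\in\MV$. Then for $f\in\BV$,
$$\mathrm E\Big|\int\la f,Y\ra(\mathcal N-\Theta)(dY)\Big|\le C\|f\|_V\big(1+\la V^2,\sigma\ra\big)^{1/\gamma}.$$
\end{lemma}

\begin{proof}
Let $\|f\|_V=1$ and $y:=(1+\la V^2,\sigma\ra)^{1/\gamma}$. By \eqref{tail}, the integral over $\{\la V,Y\ra\le y\}$ has variance at most $Cy^2$. The integral over the complement has $L^1$ norm at most $Cy$.
\end{proof}

For $\mu\in\MV$ define
$$\underline s(\mu):=\min_{i\le l}\ \inf_{n\ge0}\rho^{-n}\la T^ns_i,\mu\ra .$$

\begin{lemma}\label{lln}
Let $\mu\in\MV$, $b:=(1+\la V^2,\mu\ra)^{1/\gamma}$ and $f\in\BV$. The following hold under $\p_\mu$, with $C$ independent of $\mu$.
\begin{description}
\item[\rm(a)] $M_n\to M_\infty$ a.s. and in $L^1$, and
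$$\p_\mu\big|[X_n]-[X_{n-1}T]\big|\le Cb\vartheta^n\quad(n\ge1),\qquad\p_\mu\big|[X_n]-S_nM_\infty\big|\le Cb\vartheta^n\quad(n\ge0).$$
\item[\rm(b)] $\p_\mu\sup_n\rho^{-n}|\la f,X_n-\mu T^n\ra|\le Cb\|f\|_V$, and $\rho^{-n}\la f,X_n\ra\to\la f,\hh\ra W$ a.s. and in $L^1$.
\item[\rm(c)] $\rho^{-n}\underline s(X_n)\to W\min_i\la s_i,\hh\ra$ in probability, and this minimum is positive.
\item[\rm(d)] Almost surely on $\{W=0\}$, $X_n=0$ for large $n$.
\end{description}
\end{lemma}

\begin{proof}
Put $\Xi_j:=X_j-X_{j-1}T$. Lemma \ref{noise}, \eqref{V2} and Jensen's inequality give
$\p_\mu|\la f,\Xi_j\ra|\le Cb\|f\|_V\vartheta^j$.

(a) We have $M_j-M_{j-1}=S_{-j}[\Xi_j]$ and $\sum_{j\ge0}\vartheta^j\|S_{-j}\|<\infty$. This gives the convergence. The last bound follows from $S_nM_\infty-[X_n]=\sum_{j>n}S_{n-j}[\Xi_j]$.

(b) In the notation of \eqref{gap},
$$\rho^{-n}\la f,X_n-\mu T^n\ra=\la f,\hh\ra\sum_{j=1}^n\rho^{-j}\la h,\Xi_j\ra+\sum_{j=1}^n\rho^{-j}\la f_{n-j},\Xi_j\ra .$$
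Since $\vartheta<\rho$, the first series converges absolutely in $L^1$, with bound $Cb$. The double series $\sum_{j,j'}\rho^{-j}|\la f_{j'},\Xi_j\ra|$ has expectation at most $Cb\|f\|_V$, so its sums over $j+j'=n$ tend to zero a.s. and in $L^1$.

(c) Take $f=s_i$. Then
$$\sup_j\big|\rho^{-n-j}\la T^jf,X_n\ra-\la f,\hh\ra M_n(h)\big|\le\sum_j\rho^{-n}|\la f_j,X_n\ra| .$$
Each term tends to zero in $L^1$ by (b), because $\la f_j,\hh\ra=0$. Its expectation is at most $C\|f_j\|_V\la V,\mu\ra$. Now use dominated convergence. The minimum is positive because $\hh\sim m$.

(d) Build the chain from independent Poisson processes for the terms of \eqref{splitting}, and call a cluster \emph{fresh} if it comes from some $\Lambda_i$. Since $\p_YW=\la h,Y\ra>0$ for $Y\ne0$, a fresh cluster contributes a positive amount to $W$ with probability at least some $c>0$. Apply L\'evy's law to the filtration that reveals, at each step, the numbers of fresh clusters before their values. It shows that on $\{W=0\}$ only finitely many fresh clusters appear.

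It remains to see that the chain with kernel $L^\circ$ dies out. Its integral $d_n$ of $V^2$ is a nonnegative supermartingale, so it has bounded paths and is absorbed at $0$. Given the past, $d_{n+1}=0$ with probability at least $\exp(-\|v_1\|_\infty d_n)$. The conditional Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Two control lemmas}\label{sec4}

The first lemma changes finitely many means by a prescribed amount, using clusters of size about $y$. Increasing $y$ lowers the $L^2$ bound, which will be the entropy cost. It raises the $L^\infty$ bound, which will govern the extra noise.

\begin{lemma}\label{control}
Let $\U\subset\BV$ be a finite-dimensional real space with $T\U=\U$. For $v\in\U^*$ and $y\ge1$ there are functions $g=g_{v,y}$, jointly measurable in $(v,y,Y)$, such that
\begin{equation}\label{c0}
\int g(Y)\la f,Y\ra\Lambda_1(dY)=v(f)\qquad\text{for all }f\in\U,
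\end{equation}
\begin{equation}\label{c1}
\|g\|_\infty\le Cy^{\gamma-1}|v|,\qquad\int g^2d\Lambda_1\le Cy^{\gamma-2}|v|^2,\qquad\int|g(Y)|\la V,Y\ra\Lambda_1(dY)\le C|v| .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\U$ with $\|f\|_V=1$, put $\delta(Y):=\la f,Y\ra/(2y)$ and
$$J(f,y):=y^\gamma\int(\delta^2\wedge|\delta|)\,d\Lambda_1 .$$
By \eqref{tail}, $J\le C$. We claim that $J\ge c>0$ for all such $f$ and all large $y$. It suffices to show that $\liminf J(f^n,y_n)>0$ whenever $y_n\to\infty$ and $f^n\to f$ in the unit sphere of $\U$.

Let $\Psi_y(U):=y^\gamma\int\phi(\la U,Y\ra/y)\Lambda_1(dY)$. For $|\delta|\le a/2$,
$$\phi(a+\delta)+\phi(a-\delta)-2\phi(a)=e^{-a}(2\cosh\delta-2)\le\delta^2e^{-|\delta|}\le\delta^2\wedge|\delta| .$$
Therefore
\begin{equation}\label{second}
J(f^n,y)\ge\Psi_y(V+f^n/2)+\Psi_y(V-f^n/2)-2\Psi_y(V).
\end{equation}
For fixed $t\in(0,1]$ and $x$, \eqref{tail} shows that $yu_{U/y}(t,x)/P_t^\beta U(x)\to1$ as $y\to\infty$, uniformly in $V/2\le U\le2V$. Also $a^2\psi_0(x,z)\le\psi_0(x,az)\le\psi_0(x,z)$ for $0\le a\le1$. So \eqref{tail} and dominated convergence, with bound $CV^2$, give uniformly in such $U$
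\begin{equation}\label{Psi}
\Psi_y(U)=\int_0^\tau\big\la y^\gamma\psi_0(\cdot,P^\beta_{\tau-s}U/y),\,\sigma_1P_s^\beta\big\ra\,ds+o(1).
\end{equation}

Since $\psi_0''$ is nonincreasing and $z\psi_0'\le2\psi_0$, Taylor's formula gives
$\psi_0(x,az)\le2a\psi_0(x,z)+a^2z^2\psi_0''(x,z)$ for $a\ge1$. Choosing $a$ with $c(x)a^\gamma>2Ca$ in Assumption 1(ii), we find
$$c_1(x):=\liminf_{z\downarrow0}z^{2-\gamma}\psi_0''(x,z)>0 .$$
Moreover $\psi_0(x,z+\delta)+\psi_0(x,z-\delta)-2\psi_0(x,z)\ge\delta^2\psi_0''(x,2z)$ for $|\delta|\le z$. By \eqref{second}, \eqref{Psi} and Fatou's lemma,
$$\liminf_nJ(f^n,y_n)\ge\frac14\int_0^\tau\big\la c_1\,(P^\beta_{\tau-s}f)^2\,(2P^\beta_{\tau-s}V)^{\gamma-2},\,\sigma_1P^\beta_s\big\ra\,ds .$$
The measure $\sigma_1P_s^\beta$ is equivalent to $m$. The function $P^\beta_{\tau-s}f$ cannot vanish $m$-a.e., because $Tf\ne0$. So the right side is positive, and the claim follows.

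Let $\mathcal C_y$ be the convex set of all $v\in\U^*$ given by \eqref{c0} for some $g$ with $\|g\|_\infty\le y^{\gamma-1}$ and $\int g^2d\Lambda_1\le y^{\gamma-2}$. Given a unit vector $f$, the function $g=c_2y^{\gamma-1}((\delta\wedge1)\vee(-1))$ is admissible for a small constant $c_2$, since $J\le C$. It yields $v(f)=2c_2J(f,y)$. So for large $y$ the support function of $\mathcal C_y$ is bounded below on the unit sphere, and $\mathcal C_y$ contains a fixed ball about $0$.

Choose $g$ for the vectors of a basis of $\U^*$ and for large dyadic $y$, and extend linearly in $v$. For other $y\ge1$ use the next such dyadic value. This proves measurability, \eqref{c0} and the first two bounds in \eqref{c1}. For the third, split at $\la V,Y\ra=y$. By the Cauchy--Schwarz inequality and \eqref{tail}, the integral is at most
$$C\|g\|_{L^2(\Lambda_1)}y^{1-\gamma/2}+C\|g\|_\infty y^{1-\gamma}\le C|v| .\qedhere$$
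\end{proof}

The second lemma is a finite-dimensional $\ell^q$ form of null controllability with vanishing energy \cite{PZ}. It is the reason why eigenvalues of modulus exactly $\vartheta$ leave no trace in $\T$.

\begin{lemma}\label{energy}
Let $\W\subset\BV$ be a finite-dimensional real space with $T\W=\W$, on which $T$ has spectral radius at most $\vartheta$. Let $S$ be the adjoint of $T$ on $\W^*$, and let $q>1$. For every $a\in\W^*$ there is a finitely supported sequence $(b_n)_{n\ge0}$ in $\W^*$ with
$$\sum_nS^{-n-1}b_n=a\qquad\text{and}\qquad\sum_n(\vartheta^{-n}|b_n|)^q\le1 .$$
\end{lemma}

\begin{proof}
The attainable $a$ form a convex set. Its support function at $f\in\W$ is the $\ell^{q/(q-1)}$ norm of the sequence $\|\vartheta^nT^{-n-1}f\|_V$. All eigenvalues of $\vartheta T^{-1}$ on $\W$ have modulus at least one, so for $f\ne0$ this sequence does not tend to zero. The convex set therefore lies in no half-space, and it equals $\W^*$.
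\end{proof}

\section{Coupling of two large populations}\label{sec5}

\begin{proposition}\label{coupling}
For each $\mathsf K\ge1$ there are $\delta>0$ and $N_0\ge1$ with the following property. Suppose that $N\ge N_0$ and
\begin{equation}\label{hyp}
\la V^2,\mu+\nu\ra\le\mathsf KN,\qquad\underline s(\mu)\wedge\underline s(\nu)\ge N/\mathsf K,\qquad|[\mu]-[\nu]|\le\mathsf KN^{1/\gamma}.
\end{equation}
Then $\p_\mu(A^c)+\p_\nu(A)\ge\delta$ for every $A\in\T$.
\end{proposition}

Only $k$ linear functionals of $\mu-\nu$ are required to be small compared with $N$.

\begin{proof}
Constants may depend on $\mathsf K$, but not on $N$, $\mu$ or $\nu$. Put $N_n:=N\rho^n$.

We construct a pair of processes $(X_n,X_n')$ started from $(\mu,\nu)$, with law $\q$ and filtration $(\mathcal G_n)$. Write
$$D_n:=X_n-X_n',\qquad d_n:=\la V^2,|D_n|\ra .$$
At step $n$ we choose bounded functions $g_{n,1},\dots,g_{n,l}$ of the cluster, depending on $\mathcal G_n$, and set
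$$\Theta_n:=X_nL+\sum_ig_{n,i}^-\Lambda_i,\qquad\Theta_n':=X_n'L+\sum_ig_{n,i}^+\Lambda_i .$$
Their difference is
\begin{equation}\label{Delta}
\Delta_n:=\Theta_n-\Theta_n'=D_nL^\circ+\sum_i\big(\la s_i,D_n\ra-g_{n,i}\big)\Lambda_i .
\end{equation}
Take conditionally independent Poisson processes with intensities $\Theta_n\wedge\Theta_n'$, $\Delta_n^+$ and $\Delta_n^-$. Let $X_{n+1}$ be the sum of the clusters of the first and second. Let $X'_{n+1}$ be the sum of those of the first and third. The \emph{cost} of the step is
$$\chi_n:=\sum_i\frac{\int g_{n,i}^2\,d\Lambda_i}{\la s_i,X_n\ra\wedge\la s_i,X_n'\ra}\qquad(0/0:=0).$$

\smallskip\noindent\emph{Step 1. Reduction to a bound on the cost.} It suffices to choose the $g_{n,i}$ so that, for some constant $c$,
\begin{equation}\label{goal}
\q\Big(\sum_n\chi_n\le c\ \text{ and }\ D_n=0\text{ for large }n\Big)\ge\frac12 .
\end{equation}
To see this, replace all $g_{n,i}$ by zero from the first $n$ at which $\sum_{j\le n}\chi_j>c$. The modified processes still agree eventually with probability at least $1/2$, and their total cost never exceeds $c$.

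The relative entropy of a Poisson process of intensity $(1+u)\Theta$ with respect to one of intensity $\Theta$ is
$\int((1+u)\log(1+u)-u)\,d\Theta\le\int u^2d\Theta$.
We have $X_nL\ge\sum_i\la s_i,X_n\ra\Lambda_i$. By the Cauchy--Schwarz inequality, the conditional law of $X_{n+1}$ given $\mathcal G_n$ therefore has entropy at most $\chi_n$ with respect to $\p_{X_n}(X_1\in\cdot)$. By convexity and the chain rule, the law of $(X_n)_{n\ge0}$ has entropy at most $c$ with respect to its law under $\p_\mu$. The same holds for $X'$ and $\p_\nu$.

When the two sequences agree eventually, either $X\notin\widetilde A$ or $X'\in\widetilde A$. So one of these events has probability at least $1/4$. The entropy inequality $\q(B)\log(1/\p(B))\le c+\log2$ now gives the conclusion with $\delta=e^{-4(c+\log2)}$.

\smallskip\noindent\emph{Step 2. The denominators.} Whatever the choice of the $g_{n,i}$, we have $\Theta_n\ge X_nL$. By thinning the clusters at each step we obtain a chain $\underline X_n\le X_n$ with law $\p_\mu$. The same applies to $X'$. By Lemma \ref{lln}(b), \eqref{hyp} and Markov's inequality, the event
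\begin{equation}\label{denom}
\la s_i,X_n\ra\wedge\la s_i,X_n'\ra\ge N_n/(2\mathsf K)\qquad\text{for all $i$ and $n$}
\end{equation}
has probability at least $1-CN^{1/\gamma-1}$. This is at least $7/8$ if $N_0$ is large.

\smallskip\noindent\emph{Step 3. Definition of the first phase.} Fix $1<r_0<r$ with $r^{2\gamma}<\rho$. Let $\U$ be the real spectral subspace of $T$ for the eigenvalues of modulus at least $r_0$. Then $\U=\V\oplus\W$, where $\W$ is as in Lemma \ref{energy}. On the spectral complement $\U'$ of $\U$ we have $\|T^n\|\le Cr_0^n$. Let $S$ be the adjoint of $T$ on $\U^*=\V^*\oplus\W^*$. Let $[D]_\U\in\U^*$ denote integration against $D$.

Write $[D_0]_\U=e_0+a_0$ with $e_0\in\V^*$ and $a_0\in\W^*$. By \eqref{hyp}, $|e_0|\le CN^{1/\gamma}$ and $|a_0|\le CN$. Apply Lemma \ref{energy} to $a_0$ with
$$q:=1+(\gamma-1)^2/\gamma,$$
and define the deterministic sequences
$$a_{n+1}:=Sa_n-b_n,\qquad\eta_n:=|b_n|N_n^{-1/\gamma},\qquad B_n:=|a_n|+Nr_0^n+\sum_{j\le n}r_0^{n-j}|b_j| .$$
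Both $a_n$ and $b_n$ vanish for large $n$. For a fixed $\vartheta_1\in(\vartheta,\rho)$ we have
\begin{equation}\label{plan}
\sum_n\eta_n^q\le1,\qquad B_n\le CN\vartheta_1^n,
\end{equation}
because $|b_j|\le\vartheta^j$ and $\|S^n\|\le C\vartheta_1^n$ on $\W^*$.

We steer $[D_n]_\U$ along the path $a_n$ and correct the error $e_n:=[D_n]_\U-a_n$ at once. Let $\eps\in(0,1)$ be a constant to be chosen below. With the functions of Lemma \ref{control}, set $g_{n,i}:=0$ for $i\ge2$ and
$$g_{n,1}=g_n:=g_{b_n,y_n}+g_{Se_n,y_n'},\qquad y_n:=1\vee N_n^{1/\gamma}\eta_n^\gamma,\qquad y_n':=1\vee\eps^{\gamma/(\gamma-1)}|e_n| .$$
Until $\eps$ is fixed, $C$ does not depend on it. Note that $\gamma(\gamma-1)+1=\gamma q$ and $\gamma(\gamma-2)+2\ge q$. Hence \eqref{c1} gives
\begin{align}
\|g_n\|_\infty&\le C\big(|b_n|+N_n\eta_n^{\gamma q}+|e_n|+\eps^\gamma|e_n|^\gamma\big),\label{gsup}\\
\int g_n^2\,d\Lambda_1&\le CN_n\eta_n^q+C_\eps|e_n|^\gamma .\label{gtwo}
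\end{align}

Let $G_n:=\int Yg_n(Y)\Lambda_1(dY)$. Then
\begin{equation}\label{rec}
D_{n+1}=D_nT-G_n+\Xi_{n+1},
\end{equation}
where $\Xi_{n+1}$ is now the difference of the compensated Poisson sums with intensities $\Delta_n^\pm$. By \eqref{c0}, $[G_n]_\U=b_n+Se_n$. It follows that $e_{n+1}=[\Xi_{n+1}]_\U$. By \eqref{c1},
\begin{equation}\label{G}
|\la f,G_n\ra|\le C\|f\|_V(|b_n|+|e_n|),\qquad f\in\BV .
\end{equation}

\smallskip\noindent\emph{Step 4. Estimates for the first phase.} For the moment let this phase run forever. Put $x_{-1}:=N^{1/\gamma}$ and, for $n\ge0$,
$$x_n:=\q\big[(1+d_n)^{1/\gamma}\big]+\q\big[\|g_n\|_\infty^{1/\gamma}\big],\qquad\bar x_n:=\sum_{j=-1}^{n-1}r_0^{n-j}x_j .$$
Fix a point $o$ with $s_1(o)>0$. Then $\Lambda_1\le CL(o,\cdot)$, so $|\Delta_n|\le(|D_n|+C\|g_n\|_\infty\delta_o)L$. Lemma \ref{noise} yields, for $n\ge0$,
\begin{equation}\label{xi}
\q|\la f,\Xi_{n+1}\ra|\le C\|f\|_Vx_n,\qquad\q|e_n|\le Cx_{n-1}.
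\end{equation}

Decompose $s_i$ along $\U\oplus\U'$. The integral of the first component against $D_n$ is at most $C(|a_n|+|e_n|)$ in absolute value. For the second component, iterate \eqref{rec} and use \eqref{G}, \eqref{xi} and the bound $\|T^n\|\le Cr_0^n$ on $\U'$. We obtain
\begin{equation}\label{sD}
\q|\la s_i,D_n\ra|\le C(B_n+\bar x_n).
\end{equation}
By \eqref{Delta} and $R(V^2)\le V^2$,
\begin{equation}\label{mass}
\q[d_{n+1}\mid\mathcal G_n]\le\int\la V^2,Y\ra|\Delta_n|(dY)\le d_n+C\sum_i|\la s_i,D_n\ra|+C\|g_n\|_\infty .
\end{equation}

Choose $C_\eps$ with $z^{1/\gamma}\le\eps z+C_\eps$ for all $z\ge0$, and let
$$F_n:=C_\eps+B_n^{1/\gamma}+N_n^{1/\gamma}\eta_n^q .$$
The map $z\mapsto z^{1/\gamma}$ is concave and subadditive. Thus \eqref{gsup} and \eqref{xi} give
$$\q\big[\|g_n\|_\infty^{1/\gamma}\big]\le C(F_n+\eps\bar x_n),$$
and then \eqref{sD} and \eqref{mass} give
$$\q\big[(1+d_{n+1})^{1/\gamma}\big]\le\q\big[(1+d_n)^{1/\gamma}\big]+C(F_n+\eps\bar x_n).$$
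Since $d_0\le\mathsf KN$, we conclude that
$$x_n\le CN^{1/\gamma}+C\sum_{j=0}^n(F_j+\eps\bar x_j).$$
In particular every $x_n$ is finite. Let $\theta\in\{r,\vartheta\}$, so that $\theta>r_0>1$. Multiplying by $\theta^{-n}$ and summing over $0\le n\le J$ gives
$$\sum_{n=0}^J\theta^{-n}x_n\le CN^{1/\gamma}+C\sum_{n\ge0}\theta^{-n}F_n+C\eps\sum_{n=0}^J\theta^{-n}x_n .$$
Fix $\eps$ with $C\eps\le1/2$, absorb the last term, and let $J\to\infty$.

For $\theta=\vartheta$, \eqref{plan} and $\vartheta_1^{1/\gamma}<\vartheta$ give $\sum_n\vartheta^{-n}F_n\le CN^{1/\gamma}$. By \eqref{xi} it follows that $\q\sum_n|e_n|N_n^{-1/\gamma}\le C$. So by \eqref{gtwo} and Markov's inequality, with probability at least $7/8$,
\begin{equation}\label{cost1}
\sum_n\frac1{N_n}\int g_n^2\,d\Lambda_1\le C+C\Big(\sum_n|e_n|N_n^{-1/\gamma}\Big)^\gamma\le C .
\end{equation}

For $\theta=r$, the sum $\sum_nr^{-n}F_n$ is finite, because $a_n$ and $b_n$ eventually vanish. Hence $r^{-n}x_n\to0$. We can therefore choose a deterministic time $n_1$, which may depend on $N$, $\mu$ and $\nu$, such that
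\begin{equation}\label{n1}
\q(d_{n_1}\le r^{\gamma n_1})\ge7/8 .
\end{equation}

\smallskip\noindent\emph{Step 5. The second phase.} Use the first phase only for $n<n_1$. For $n\ge n_1$ take the constant functions $g_{n,i}:=\la s_i,D_n\ra$. Then $\Delta_n=D_nL^\circ$ by \eqref{Delta}. Hence $(d_n)_{n\ge n_1}$ is a nonnegative supermartingale given $\mathcal G_{n_1}$, and
$$\q(d_{n+1}=0\mid\mathcal G_n)\ge\exp(-\|v_1\|_\infty d_n).$$
As in Lemma \ref{lln}(d), almost surely $D_n=0$ for large $n$.

By the maximal inequality, $\sup_{n\ge n_1}d_n\le8d_{n_1}$ with probability at least $7/8$. Since $|\la s_i,D_n\ra|\le d_n$, on this event and that of \eqref{n1} we have
$$\sum_{n\ge n_1}\frac1{N_n}\sum_i\int g_{n,i}^2\,d\Lambda_i\le Cr^{2\gamma n_1}\rho^{-n_1}\le C .$$
We also need \eqref{denom}, and \eqref{cost1} for the terms with $n<n_1$. These four events hold together with probability at least $1/2$. This proves \eqref{goal}.
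\end{proof}

\section{Tail $\sigma$-field and Poisson boundary}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $M_\infty$ is $\T$-measurable. Let $A\in\T$. Take two copies $(X_n)$ and $(X_n')$ of the chain under $\p_\mu$ that have the same $M_\infty$ and are conditionally independent given it. Denote their joint law by $\mathbb P$, and let $B:=\{X\in\widetilde A,\ X'\notin\widetilde A\}$. Then
$$\mathbb P(B)=\p_\mu\big[\p_\mu(A\mid M_\infty)\,\p_\mu(A^c\mid M_\infty)\big],$$
so we must show that $\mathbb P(B)=0$.

On $\{W=0\}$ both chains are eventually zero. Hence $W>0$ a.s. on $B$. Suppose that $\mathbb P(B)>0$. By \eqref{V2} and Lemma \ref{lln}(a), the variables
$$\rho^{-n}\la V^2,X_n+X_n'\ra\qquad\text{and}\qquad\vartheta^{-n}\big|[X_n]-[X_n']\big|$$
are bounded in $L^1$. For the second one we used that the copies share $M_\infty$. Together with Lemma \ref{lln}(c), this gives a constant $\mathsf K$ with the following property. For each large $n$, the pair $(X_n,X_n')$ satisfies \eqref{hyp} with $N=\rho^n$ on a subset of $B$ of probability at least $\mathbb P(B)/2$.

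On that subset Proposition \ref{coupling} gives
$$\p_{X_n}(A_n^c)+\p_{X_n'}(A_n)\ge\delta .$$
By \eqref{levy}, the left side tends to zero a.s. on $B$. This is a contradiction.
\end{proof}

The next lemma is a counterpart on $\T$ of the absolute continuity theorem of Evans and Perkins \cite{EP}.

\begin{lemma}\label{equiv}
Let $A\in\T$. If $\p_\mu(A_t)>0$ for some $t\ge0$ and $\mu\in\MV$, then $\p_\nu(A_s)>0$ for all $s\ge0$ and all nonzero $\nu\in\MV$.
\end{lemma}

\begin{proof}
The event $A$ contains either all eventually zero paths or none of them. In the first case the claim holds because extinction has positive probability.

In the second case, $\p_\mu$-a.s. on $A_t$ we have $W>0$ and $\p_{X_n}(A_{t+n})\to1$. By \eqref{V2} and Lemma \ref{lln}, we can apply Proposition \ref{coupling} as above to the pair $(X_n,X_{n-1}T)$; note that $\underline s(X_{n-1}T)\ge\underline s(X_{n-1})$. Thus for some $n>s$ there is a finite measure $\sigma\ll m$ with $\p_\sigma(A_{t+n})>0$.

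Put $u:=t+n-s>0$. Lemma \ref{minor} gives $\sigma L_1\ll\nu L_{u+1}$. Both intensities are finite, so $\p_\sigma(X_1\in\cdot)\ll\p_\nu(X_{u+1}\in\cdot)$. The integrals of $\eta\mapsto\p_\eta(A_{t+n+1})$ against these two laws are $\p_\sigma(A_{t+n})$ and $\p_\nu(A_s)$. Hence $\p_\nu(A_s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
(i) The assertion about extinction follows from Lemma \ref{lln}(d), which also shows that $M_\infty\in\{0\}\cup\HH$ a.s. Since $M$ is a closed martingale, $S_{-n}[X_{n-t}]\to S_{-t}M_\infty$ a.s. for each $t\ge0$. By Lemma \ref{equiv}, the laws of $S_tM_\infty$ under $\p_\mu$, for $t\in\R$ and $\mu\ne0$, are therefore all equivalent. They charge $0$. Let $\mathsf m$ be the restriction of one of them to $\HH$. The branching property gives $\mathsf m*\mathsf m\ll\mathsf m$.

\emph{Full support.} Let $z\in\HH$ and write $z=z(h)[\hh]+z'$. Then $z'(h)=0$, so $|S_nz'|=o(\rho^n)$ by \eqref{gap}. No nonzero element of $\V$ vanishes $\hh$-a.e., so $g\mapsto[g\hh]$ maps the bounded functions onto $\V^*$. Choose $g_n$ with $[g_n\hh]=S_nz'$ and $\|g_n\|_\infty=o(\rho^n)$. For large $n$, $\mu_n:=(z(h)\rho^n+g_n)\hh$ is a positive measure with $[\mu_n]=S_nz$. Lemma \ref{lln}(a) at time $0$ gives
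$$\p_{\mu_n}|S_{-n}M_\infty-z|\le C\|S_{-n}\|\vartheta^n\to0 .$$
So $\mathsf m$ charges every neighborhood of $z$.

\emph{Absolute continuity.} Let $\zeta_1,\zeta_2,\dots$ be independent copies of $S_{\tau-1}M_\infty$ under $\p_{\sigma_1}$. Their common law is equivalent to that of $S_U\zeta_1$, where $U$ is independent and uniform on $[0,1]$. The generator of $S_t$ is invertible. Hence $(t_1,\dots,t_k)\mapsto\sum_iS_{t_i}z_i$ is a local diffeomorphism wherever the vectors $S_{t_i}z_i$ are linearly independent. It follows that the law of $\zeta_1+\dots+\zeta_k$, restricted to the event that the summands are linearly independent, is absolutely continuous.

By \eqref{splitting} and the branching property, the law of $M_\infty$ under $\p_\eta$ has the law of $\zeta_1+\dots+\zeta_j$ as a convolution factor, where $j=\lfloor\la s_1,\eta\ra\rfloor$. So for every Lebesgue null set $B$,
$$\p_\eta(M_\infty\in B)\le\mathrm{Prob}(\zeta_1,\dots,\zeta_j\text{ do not span }\V^*).$$
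By full support, the right side tends to zero as $j\to\infty$. On $\{W>0\}$ we have $\la s_1,X_n\ra\to\infty$, and hence
$\p_\mu(M_\infty\in B\mid\F_n)=\p_{X_n}(M_\infty\in S_nB)\to0$.
L\'evy's law gives $\mathsf m(B)=0$.

\emph{Positivity.} Let $\varphi$ be the density of $\mathsf m$. The function $(\varphi\wedge1)*\varphi$ is continuous and not identically zero. So $\mathrm{Leb}|_O\ll\mathsf m$ for some nonempty open set $O$, and the same holds for each $S_{-n}O$. Consequently $\mathsf m*\mathrm{Leb}|_{S_{-n}O}\ll\mathsf m$. This convolution has density $z\mapsto\mathsf m(z-S_{-n}O)$. For each $z\in\HH$ the density is positive for large $n$, by full support and because $S_{-n}\to0$. Hence $\mathrm{Leb}|_\HH\ll\mathsf m$.

(ii) By (i) and the Markov property, $H_\Phi$ is well defined and space-time harmonic, and $\sup|H_\Phi|\le\|\Phi\|_{L^\infty(\omega)}$. Fix $\mu_0\ne0$. Since $H_\Phi(n,X_n)\to\Phi(M_\infty)$ $\p_{\mu_0}$-a.s., the map is an isometry.

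Now let $H$ be bounded and space-time harmonic, and extend it by zero off $\MV$. By Theorem \ref{main} there is a bounded Borel $\Phi$ such that the tail event
$$A:=\{\limsup\nolimits_nH(n,X_n)\ne\Phi(M_\infty)\}$$
is $\p_{\mu_0}$-null. By Lemma \ref{equiv}, $\p_\mu(A_t)=0$ for all $t\ge0$ and $\mu\in\MV$. This says that the bounded martingale $(H(n,X_{n-t}))_{n\ge t}$ converges $\p_\mu$-a.s. to $\Phi(S_{-t}M_\infty)$. Taking expectations gives $H=H_\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Pass to an almost surely convergent subsequence and apply Theorem \ref{main}.

(ii) By the Markov property, the distance at time $t$ equals the distance between $\p_\mu$ and $\p_\nu$ on $\sigma(X_s:s\ge t)$. By reverse martingale convergence it decreases to their distance on $\T$. By Theorem \ref{main} and Lemma \ref{equiv}, every tail event agrees under both laws with one event $\{M_\infty\in B\}$.

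(iii) We have $H_\Phi(t+s,\cdot)=H_{\Phi\circ S_{-s}}(t,\cdot)$. So $H_\Phi$ is harmonic if and only if $\Phi\circ S_s=\Phi$ $\omega$-a.e. for each $s$. The map $(s,z)\mapsto S_sz$ is a diffeomorphism from $\R\times\{z:z(h)=1\}$ onto $\HH$. Such a $\Phi$ therefore consists of a value at $0$ and a bounded function on an affine space of dimension $k-1$.

The functions $1$ and $e^{-\la w,\mu\ra}=\p_\mu(W=0)$ are always harmonic. They span all bounded harmonic functions exactly when $k=1$. By Theorems \ref{main} and \ref{boundary}(i), $\T=\sigma(W)$ also holds exactly when $k=1$. The third condition says that $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{particles}]
Write $\mathbf P_\eta$ for the law of $Z$ started from the configuration $\eta$. For $0\le f\le1$, the function $1-\mathbf P_{\delta_x}\prod_{y\in Z_t}(1-f(y))$ solves the equation that characterizes $u_f$. Hence, if $Z_0$ is Poisson with intensity $\mu\in\MV$, then $Z_t$ has the law of a Poisson sample with random intensity $X_t$ under $\p_\mu$.

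The martingale $S_{-n}[Z_n]$ thus has, at time $n$, the law of $M_n$ plus an error whose second moment is at most $C\|S_{-n}\|^2\rho^n$. This tends to zero because $\vartheta^2\ge\rho$. So the martingale is bounded in $L^1$ and converges a.s. to a limit $M_\infty^Z$ with the law of $M_\infty$. Taking $\mu=\eta$ shows that it also converges under $\mathbf P_\eta$.

Let $A$ be a tail event of $Z$ and put $H^Z(t,\eta):=\mathbf P_\eta(A_t)$. The average of $H^Z(t,\cdot)$ over a Poisson sample of intensity $\mu$ is space-time harmonic for $X$, so it equals some $H_\Phi(t,\mu)$. Therefore $H^Z(t,\eta)$ and $\mathbf P_\eta\Phi(S_{-t}M_\infty^Z)$ have the same Poisson averages. Take $\mu=\sum_ic_i\delta_{x_i}$ and compare power series in the $c_i$ to see that they are equal. L\'evy's law now gives $1_A=\Phi(M_\infty^Z)$ a.s.
\end{proof}

\section{Examples}\label{sec7}

In the first four examples $\psi_\beta$ is any mechanism satisfying Assumption 1, and all results of Section \ref{sec2} apply.

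\begin{example}\label{finite}\rm
Let $\xi$ be an irreducible Markov chain on a finite set, with generator $\mathcal L$. Suppose that the Perron eigenvalue $\lambda$ of $\mathcal L+\beta$ is positive. Then $k$ is the number of eigenvalues of $\mathcal L+\beta$ with real part larger than $\lambda/\gamma$, counted with algebraic multiplicity.
\end{example}

\begin{example}\label{inward}\rm
Let $\xi$ have generator $\frac12\Delta-cx\cdot\nabla$ on $\R^d$ with $c>0$, and let $\beta>0$ be constant (compare \cite[Example 8.1]{CRY}). Then $\lambda=\beta$, and $\V$ consists of the polynomials of degree less than $\beta(1-1/\gamma)/c$. So $\T$ is generated by the limits of the Hermite martingales of these degrees. It is generated by $\lim e^{-\beta t}\la1,X_t\ra$ alone if and only if $c\ge\beta(1-1/\gamma)$.
\end{example}

\begin{example}\label{domain}\rm
Let $\xi$ be Brownian motion killed on leaving a bounded $C^{1,1}$ domain (compare \cite[Example 8.3]{CRY}). Suppose that the top Dirichlet eigenvalue $\lambda$ of $\frac12\Delta+\beta$ is positive. Then $\V$ is spanned by the Dirichlet eigenfunctions with eigenvalue larger than $\lambda/\gamma$.

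For instance, take $E=(0,\pi)$, constant $\beta$ and $\gamma=2$. The process is supercritical for $\beta>1/2$, and $k=\#\{j\ge1:j^2<\beta+1/2\}$. Bounded harmonic functions other than $a+be^{-\la w,\cdot\ra}$ exist exactly when $\beta>7/2$.
\end{example}

\begin{example}\label{stable}\rm
Let $\xi$ be Brownian motion on $\R^d$, or a symmetric stable-like process as in \cite[Example 8.5]{CRY}, with generator $\mathcal L$. Let $\beta$ have compact support, and suppose that the top $\lambda$ of the $L^2$ spectrum of $\mathcal L+\beta$ is positive. Then $\V$ is spanned by the $L^2$ eigenfunctions with eigenvalue larger than $\lambda/\gamma$. Here the mean semigroup is not compact.
\end{example}

\begin{example}\label{outward}\rm
A spectral gap in $L^2$ cannot replace Assumption 2. Let $\xi$ have generator $\frac12\Delta+cx\cdot\nabla$ on $\R^d$, and let $\psi_\beta(z)=-\beta z+z^2$ with $cd<\beta\le c(d+2)$. This is a case of \cite[Example 8.2]{CRY}. The eigenvalues in $L^2(e^{c|x|^2}dx)$ are $\beta-c(d+j)$, $j\ge0$. Only the principal one exceeds half the principal eigenvalue. Nevertheless, under $\p_{\delta_0}$ the limit of the principal martingale does not generate $\T$.
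\end{example}

\appendix
\section{Verifications of examples}

\noindent\textbf{Example \ref{finite}.} Take $V=1$ and $K=E$.

\medskip\noindent\textbf{Example \ref{inward}.} Take $V(x)=(1+|x|^2)^{j/2}$ with an integer $j>\beta/c$. The Gaussian formula for $P_t$ gives Assumption 2(i). It also gives $T(V^i)/V^i\to e^{\beta-ijc}<1$ at infinity for $i=1,2$. The space $\BV$ lies in $L^2$ of the invariant Gaussian law, where $T$ is self-adjoint. There its eigenfunctions are the Hermite polynomials, with eigenvalue $e^{\beta-nc}$ in degree $n$. Those with eigenvalue larger than one belong to $\BV$.

\medskip\noindent\textbf{Example \ref{domain}.} Take $V=1$. The function $P_t1$ is continuous and tends to zero at the boundary, which gives Assumption 2. Bounded functions are in $L^2$, and $T$ maps $L^2$ to bounded functions. So the generalized eigenspaces for nonzero eigenvalues are the same in the two spaces.

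\medskip\noindent\textbf{Example \ref{stable}.} Let $F$ be the support of $\beta$ and put $\eps:=\frac12e^{-\|\beta\|_\infty}$. By the Feller property there is a compact set $K\supset F$ such that, from every point of $F$, the motion leaves $K$ by time $1$ with probability at most $\eps$. Let $V:=1$ on $K$ and $V:=1/\eps$ off $K$. Assumption 2(i) follows from the strong Feller property. Let $\tau_F$ be the entry time of $F$. For $x\notin K$ and $i=1,2$, the strong Markov property gives
$$T(V^i)(x)\le\eps^{-i}\Big(\Pi_x(\tau_F>1)+\Pi_x(\tau_F\le1)\,e^{\|\beta\|_\infty}(\eps^i+\eps)\Big)\le V(x)^i .$$

For bounded $f$ we have $Tf-P_1f=\int_0^1P_s(\beta P^\beta_{1-s}f)\,ds\in L^2\cap L^\infty$. The operator $P_1$ contracts both $L^2$ and $L^\infty$. So if $f$ is bounded, $|z|>1$ and $(z-T)f\in L^2$, the Neumann series for $(z-P_1)^{-1}$ shows that $f\in L^2$. By induction, bounded generalized eigenfunctions with $|z|>1$ are in $L^2$, where $T$ is self-adjoint. Conversely, $T$ maps $L^2$ into $L^\infty$.

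\medskip\noindent\textbf{Example \ref{outward}.} Under $\p_{\delta_0}$, the martingale $e^{-(\beta+c)t}\la x_1,X_t\ra$ has variance
$$\frac1c\int_0^te^{-(\beta+2c)s}(e^{2cs}-1)\,ds,$$
which is positive and bounded. Its limit is therefore a nonzero tail variable. The reflection $x_1\mapsto-x_1$ preserves $\p_{\delta_0}$ and changes the sign of this limit. It fixes the principal martingale, whose eigenfunction is $e^{-c|x|^2}$. So the first limit is not a function of the second.

\end{document}
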